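# Reduced models for ferromagnetic thin films with arbitrary stationary roughness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the micromagnetic energy of a thin film whose microstructure is an arbitrary stationary ergodic open set of finite volume per unit area. We derive a local two-dimensional Γ-limit, and prove that compactness holds if and only if the film is connected and its effective exchange matrix is nondegenerate. This extends a theorem of Morini and Slastikov for films bounded by two periodic Lipschitz graphs. In their setting we also show that the error in the magnetostatic energy is exactly of order $\varepsilon|\log\varepsilon|$, and we compute the next term of the Γ-expansion.

## 1. Introduction

The direction in which a small ferromagnet prefers to be magnetized is often decided by its shape. In a flat thin film the stray field acts, to leading order, as a local anisotropy that keeps the magnetization in the plane [8]. Roughness on the scale of the thickness changes this anisotropy, and can move the easy axis out of the plane [19].

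We describe these effects through the micromagnetic energy of a magnetization $M:V\to\mathbb S^2$,
$$
\mathcal E(M)=d^2\int_V|\nabla M|^2+\int_{\mathbb R^3}|\nabla u|^2,\qquad \Delta u=\operatorname{div}(M1_V)\ \text{ in }\mathbb R^3 .
$$
The two terms are the exchange and the magnetostatic energy. We omit crystalline anisotropy and applied fields, which are continuous perturbations at leading order.

Morini and Slastikov [16, Theorem 2.1] considered a film between two periodic Lipschitz graphs, with period, amplitude and thickness of order $\varepsilon$. They proved compactness and Γ-convergence of $\mathcal E/\varepsilon$ to a local functional. Their proof works with the charges on the two surfaces and with reflections across them. It therefore does not cover random roughness, holes, overhangs or irregular surfaces. It also gives no rate.

We strengthen their theorem in two ways. First, we remove periodicity, the graph structure, boundary regularity and the bound on the height. Among all stationary ergodic open sets of finite volume per unit area, we determine exactly those for which the theorem holds. A periodic set, for instance, only has to be connected.

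Second, for the films of [16] we find the sharp error of the local approximation and the next term of the energy. This term lives on the edge of the sample and depends on the roughness only through the mean thickness. For flat films, edge energies of this kind were derived by Kohn and Slastikov [14] and, with perpendicular anisotropy, by Di Fratta, Muratov and Slastikov [7].

Homogenization of bulk ferromagnets is treated in [3] for periodic coefficients and in [2, 6] for random ones. There the domain is fixed and the exchange coefficient is uniformly positive. Thin films with local energies are studied in [5], and random discrete spin films in [4]. On random perforated domains, linear problems can be homogenized in great generality by weak convergence methods [12, 20]. The constraint $|M|=1$, however, requires strong compactness. This is usually obtained from extension operators, under quantitative assumptions on the geometry [9, 10]. Heida, Jahnel and Vu [11] suggest, for a nonlinear parabolic problem, that nondegeneracy of the effective matrix might be enough. We prove a statement of this type for bounded, time-independent functions on films.

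Our compactness proof uses no extension operator. Connectedness makes the magnetization nearly constant on the microscopic scale. Multiplying it by the fluxes of the cell problem then expresses its gradient as a bounded term plus the divergence of a small term, both in $L^1$. We conclude with a singular integral argument familiar from Allard's strong constancy lemma [1]. For the stray field we use a Helmholtz decomposition in place of surface charges.

Section 2 contains the setting and the results. The magnetostatic energy is studied in Sections 3.1 and 3.2, the exchange energy in Section 3.3, and compactness in Section 3.4. The theorems are proved in Section 3.5.

## 2. Formulation of the problem and statement of the main results

We write $x=(x',x_3)$, identify $\mathbb R^2$ with $\mathbb R^2\times\{0\}$, and set $Q=(0,1)^2$ and $Y=Q\times\mathbb R$. The set $\omega\subset\mathbb R^2$ is bounded, open and Lipschitz, with outer normal $\nu$.

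Let $(\Sigma,\mathbb P)$ be a complete probability space with an ergodic measure-preserving action $(\tau_k)_{k\in\mathbb Z^2}$. A *random film* is a family of open sets $D(s)\subset\mathbb R^3$, $s\in\Sigma$, such that $\{s:\mathcal K\subset D(s)\}$ is measurable for every compact $\mathcal K$, and
$$
D(\tau_ks)=D(s)-k,\qquad 0<\theta:=\mathbb E|D\cap Y|<\infty. \tag{2.1}
$$
Periodic films correspond to a one-point space $\Sigma$. We denote the indicator of $D$ by $\chi$. It is jointly measurable, because $D$ is the union of the rational balls whose closures it contains.

The sample is $V_\varepsilon=\varepsilon D\cap(\omega\times\mathbb R)$, and we set $d\mu_\varepsilon=\varepsilon^{-1}1_{V_\varepsilon}dx$. Let $P$ be the orthogonal projection of $L^2(\mathbb R^3;\mathbb R^3)$ onto gradients, so that $\nabla u=P(M1_{V_\varepsilon})$. For $M\in H^1(V_\varepsilon;\mathbb S^2)$ and $d>0$, the rescaled energy is
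$$
E_\varepsilon=d^2X_\varepsilon+W_\varepsilon,\qquad X_\varepsilon(M)=\int|\nabla M|^2d\mu_\varepsilon,\qquad W_\varepsilon(M)=\frac1\varepsilon\int_{\mathbb R^3}|P(M1_{V_\varepsilon})|^2 . \tag{2.2}
$$
For $m\in L^\infty(\omega;\mathbb R^3)$ we write $M_\varepsilon\to m$ if
$$
\int|M_\varepsilon(x)-m(x')|^2\,d\mu_\varepsilon\to0 . \tag{2.3}
$$
After rescaling $x_3$, these are the energy and the convergence used in [16].

A measurable function $f(s,y)$ is *stationary* if $f(s,y+k)=f(\tau_ks,y)$ for all $k\in\mathbb Z^2$. We set $\langle f\rangle=\mathbb E\int_Yf\,dy$ and use three spaces:

- $\mathcal L^p$ consists of the stationary functions, scalar or vector valued, with $\langle|f|^p\rangle<\infty$.
- $\mathcal W$ consists of the scalar $\psi\in\mathcal L^2$ whose weak gradient in $\mathbb R^3$ belongs to $\mathcal L^2$.
- $\mathcal H$ consists of the bounded stationary $\varphi$ such that $\varphi\in H^1_{\rm loc}(D)$ almost surely and $\nabla\varphi\in\mathcal L^2$. Here the gradient is taken in $D$ and extended by zero.

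Define symmetric matrices $G\in\mathbb R^{2\times2}$ and $A\in\mathbb R^{3\times3}$ by
$$
G\xi\cdot\xi=\inf_{\varphi\in\mathcal H}\langle\chi|\xi+\nabla\varphi|^2\rangle, \tag{2.4}
$$
$$
Ae\cdot e=\sup_{\psi\in\mathcal W}\langle2\chi\,e\cdot\nabla\psi-|\nabla\psi|^2\rangle . \tag{2.5}
$$
We shall see that $A\ge0$ and $\operatorname{tr}A=\theta$. The limiting energy on $H^1(\omega;\mathbb S^2)$ is
$$
E_0(m)=d^2X_0(m)+\int_\omega Am\cdot m\,dx',\qquad X_0(m)=\sum_{i,j=1}^2G_{ij}\int_\omega\partial_im\cdot\partial_jm\,dx'. \tag{2.6}
$$
Compactness is governed by the condition
$$
D\text{ is almost surely connected, and }G\text{ is positive definite.} \tag{C}
$$

**Theorem 2.1.** *Let $D$ be a random film. Almost surely, the following statements hold along every sequence $\varepsilon\to0$.*

i) *(Compactness) Assume (C). If $M_\varepsilon\in H^1(V_\varepsilon;\mathbb S^2)$ and $\sup_\varepsilon E_\varepsilon(M_\varepsilon)<\infty$, then a subsequence converges to some $m\in H^1(\omega;\mathbb S^2)$.*

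ii) *(Γ-liminf inequality) If $M_\varepsilon\in H^1(V_\varepsilon;\mathbb S^2)$ and $M_\varepsilon\to m\in H^1(\omega;\mathbb S^2)$, then $E_0(m)\le\liminf E_\varepsilon(M_\varepsilon)$.*

iii) *(Γ-limsup inequality) For every $m\in H^1(\omega;\mathbb S^2)$ there are $M_\varepsilon\in H^1(V_\varepsilon;\mathbb S^2)$ with $M_\varepsilon\to m$ and $E_\varepsilon(M_\varepsilon)\to E_0(m)$.*

iv) *(Necessity of (C)) If (C) fails, there are $M_\varepsilon\in H^1(V_\varepsilon;\mathbb S^2)$ with bounded energy and no convergent subsequence.*

Condition (C) can be checked in the following cases.

**Proposition 2.2.** *A random film $D$ satisfies (C) under each of the following assumptions.*

a) *$D$ is periodic and connected.*

b) *For some stationary, locally Lipschitz functions $f_1<f_2$,*
$$
D=\{y:\ f_1(y')<y_3<f_2(y')\}, \tag{2.7}
$$
*and $\Lambda:=\mathbb E\int_Q\frac{1+|\nabla f_1|^2+|\nabla f_2|^2}{f_2-f_1}\,dy'<\infty$. In this case $G\ge\Lambda^{-1}I$.*

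c) *$D$ is almost surely connected and contains a random film that satisfies (C).*

**Remark 2.3.** Case a) contains [16, Theorem 2.1]. By uniqueness of the limit, $A$ is then the symmetric part of the matrix $A_{\rm hom}$ of [16]. Case b) covers a layer of constant thickness over an ergodic stationary Gaussian surface of class $C^1$. Case c) covers nowhere differentiable continuous profiles that enclose a flat layer.

For random films, connectedness alone is not enough. Let $t_j$, $j\in\mathbb Z$, be independent and uniform on $(0,1)$. Let $f$ equal $1$ on $\mathbb Z$, equal $t_j$ on $[j+\frac13,j+\frac23]$, and be affine in between. For $D=\{0<y_3<f(y_1)\}$, correctors depending only on $y_1$ give the classical harmonic mean bound $G_{11}\le(\mathbb E\int_0^1f^{-1})^{-1}=0$. Thus compactness can fail for bounded, uniformly Lipschitz profiles.

We turn to the next order. Let $\lambda$ be the smallest eigenvalue of $A$ and $\mathcal M$ the unit sphere of its eigenspace. Set $\ell_\varepsilon=\varepsilon|\log\varepsilon|$ and
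$$
\mathcal B(m)=\frac{\theta^2}{2\pi}\int_{\partial\omega}\big((m\cdot\nu)^2-m_3^2\big)\,d\mathcal H^1 . \tag{2.8}
$$
For a film of the form (2.7), $\overline M(x')$ denotes the average of $M$ over the vertical section of $V_\varepsilon$ at $x'$.

**Theorem 2.4.** *Let $D$ be given by (2.7), with $f_1<f_2$ Lipschitz and $Q$-periodic.*

i) *(Sharp error estimate) There is $C=C(f_1,f_2,\omega)$ such that, for $\varepsilon\le\frac12$ and all $M\in H^1(V_\varepsilon;\mathbb S^2)$,*
$$
\Big|W_\varepsilon(M)-\int_\omega A\overline M\cdot\overline M\Big|\le C\ell_\varepsilon\big(1+X_\varepsilon(M)^{1/2}\big). \tag{2.9}
$$
*If $M_\varepsilon\to m$ and $X_\varepsilon(M_\varepsilon)$ is bounded, then*
$$
W_\varepsilon(M_\varepsilon)=\int_\omega A\overline M_\varepsilon\cdot\overline M_\varepsilon+\ell_\varepsilon\big(\mathcal B(m)+o(1)\big). \tag{2.10}
$$

ii) *(Second-order Γ-limit) Let $d=d_\varepsilon$ satisfy $d_\varepsilon^2/\ell_\varepsilon\to\alpha\in(0,\infty]$. Then statements i)–iii) of Theorem 2.1 hold with $E_\varepsilon$ and $E_0$ replaced by*
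$$
F_\varepsilon=\frac{E_\varepsilon-\lambda|\omega|}{\ell_\varepsilon},\qquad F_0(m)=\begin{cases}\alpha X_0(m)+\mathcal B(m)&\text{if }m\in H^1(\omega;\mathcal M),\\+\infty&\text{otherwise,}\end{cases}
$$
*with the convention $\infty\cdot0=0$.*

Since $\mathcal B(e_3)\neq0$, the rate in (2.9) is optimal for all profiles and all $\omega$. The regime of [16], where $d$ is fixed, corresponds to $\alpha=\infty$.

**Corollary 2.5.** *Let $d$ be fixed, let $\omega$ be connected, and assume (C). Almost surely, $\min E_\varepsilon\to\lambda|\omega|$, and minimizers converge along subsequences to constants $e\in\mathcal M$. In the setting of Theorem 2.4, every such $e$ minimizes $\mathcal B$ over $\mathcal M$, and*
$$
\min E_\varepsilon=\lambda|\omega|+\varepsilon|\log\varepsilon|\Big(\min_{\mathcal M}\mathcal B+o(1)\Big).
$$

For example, suppose that the profiles are invariant under rotation by $\pi/2$. Then $A=\operatorname{diag}(a,a,\theta-2a)$. If $a<\theta/3$, the leading order leaves a whole circle of possible limits. On a rectangle with unequal sides, the corollary selects the two directions along the longer side.

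## 3. Proofs of the results

We treat the magnetostatic energy, the exchange energy and compactness separately, and combine them in Section 3.5. Throughout, we use the notation
$$
f^\varepsilon(x)=f(x/\varepsilon),\qquad[f](y')=\int_{\mathbb R}f(y',y_3)\,dy_3,\qquad\|F\|_\varepsilon^2=\frac1\varepsilon\int_{\mathbb R^3}|F|^2,\qquad\rho_R=\frac{1_{(-R,R)^2}}{4R^2}.
$$
We recall the pointwise and mean ergodic theorems in the form we need; see [15, Chapter 6] and [12, Chapter 7].

**Lemma 3.1.** *Let $f\in\mathcal L^1$. Almost surely, $[f](\cdot/\varepsilon)\rightharpoonup\langle f\rangle$ weakly in $L^1$ on bounded sets. That is,*
$$
\frac1\varepsilon\int_{\mathbb R^3}f^\varepsilon(x)\phi(x')\,dx\to\langle f\rangle\int_{\mathbb R^2}\phi \tag{3.1}
$$
*for all $\phi\in L^\infty(\mathbb R^2)$ with bounded support. Moreover,*
$$
\mathbb E\int_Q\big|\rho_R*[f]-\langle f\rangle\big|\,dy'\to0\quad\text{as }R\to\infty. \tag{3.2}
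$$

The lemma also applies to stationary functions of $y'$ alone, after multiplication by $1_{(0,1)}(y_3)$. In particular, $\varepsilon^2\#\{k:\varepsilon k\in B,\ \tau_ks\in\Sigma'\}\to|B|\,\mathbb P(\Sigma')$ for an event $\Sigma'$ and any disc $B$.

We shall apply (3.1) only to countably many functions $f$, none of which depends on the magnetizations. A single null set is therefore discarded. Taking $f=\chi$, we see that limits in (2.3) are unique, that limits of unit vector fields have unit length, and that
$$
W_\varepsilon(M)\le\mu_\varepsilon(\mathbb R^3)\to\theta|\omega|\qquad\text{if }|M|=1. \tag{3.3}
$$

### 3.1. Study of the magnetostatic energy: the leading order

We begin with a Helmholtz decomposition. In contrast with the bulk case [12, Chapter 7], it contains no constant fields.

**Lemma 3.2.** *The space of vector fields in $\mathcal L^2$ is the orthogonal sum of the closures of $\nabla\mathcal W$ and $\operatorname{curl}\mathcal W^3$. If $H_j$ is the projection of $\chi e_j$ onto the first summand, then $A_{ij}=\langle H_i\cdot H_j\rangle$ and $\operatorname{tr}A=\theta$.*

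*Proof.* The translations $f\mapsto f(s,\cdot+z)$, $z\in\mathbb R^3$, form a strongly continuous unitary group on the complexification of $\mathcal L^2$. Let $\mathsf E$ be its spectral measure on $\mathbb R^3$, given by Stone's theorem. Then $\partial_j$ acts as multiplication by $i\xi_j$. An invariant element of $\mathcal L^2$ is independent of $y_3$, and hence is zero. Thus $\mathsf E(\{0\})=0$.

It follows that the fields $F$ with spectrum in a compact subset of $\mathbb R^3\setminus\{0\}$ are dense. For such a field,
$$
F=\nabla(\Delta^{-1}\operatorname{div}F)-\operatorname{curl}(\Delta^{-1}\operatorname{curl}F),
$$
with potentials in $\mathcal W$ and $\mathcal W^3$. Gradients and curls are orthogonal, as their symbols show. This proves the decomposition, and the projection onto the first summand is $\int|\xi|^{-2}\xi\otimes\xi\,d\mathsf E$.

The supremum in (2.5) is the squared norm of the projection of $\chi e$, which gives the formula for $A$. Since the symbol has trace one, $\operatorname{tr}A=\langle\chi^2\rangle=\theta$. ∎

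We can now identify the stray field itself.

**Proposition 3.3.** *Let $M_\varepsilon\in L^2(V_\varepsilon;\mathbb R^3)$ and $M_\varepsilon\to m$, with $m\in L^\infty(\omega;\mathbb R^3)$ extended by zero. Then*
$$
\Big\|P(M_\varepsilon1_{V_\varepsilon})-\sum_jm_jH_j^\varepsilon\Big\|_\varepsilon\to0\qquad\text{and}\qquad W_\varepsilon(M_\varepsilon)\to\int_\omega Am\cdot m .
$$

*Proof.* For each $n\in\mathbb N$ choose $\psi_j\in\mathcal W$ and $\Psi_j\in\mathcal W^3$ such that $H_j-\nabla\psi_j$ and $\chi e_j-H_j-\operatorname{curl}\Psi_j$ have $\mathcal L^2$-norm at most $1/n$. Let $v\in C_c^\infty(\omega;\mathbb R^3)$. The functions $v_j\psi_j^\varepsilon$ and $v_j\Psi_j^\varepsilon$ belong to $H^1(\mathbb R^3)$. The product rule and (3.1) give
$$
\sum_jv_jH_j^\varepsilon=\nabla\Big(\varepsilon\sum_jv_j\psi_j^\varepsilon\Big)+r_\varepsilon,\qquad\chi^\varepsilon v-\sum_jv_jH_j^\varepsilon=\operatorname{curl}\Big(\varepsilon\sum_jv_j\Psi_j^\varepsilon\Big)+\tilde r_\varepsilon,
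$$
with $\limsup(\|r_\varepsilon\|_\varepsilon+\|\tilde r_\varepsilon\|_\varepsilon)\le C\|v\|_{L^2}/n$. Indeed, the terms containing $\nabla v$ have norm $O(\varepsilon)$.

The projection $P$ fixes gradients and annihilates curls. Since $n$ is arbitrary, $\|P(\chi^\varepsilon v)-\sum_jv_jH_j^\varepsilon\|_\varepsilon\to0$. By (2.3), (3.1) and $\|P\|\le1$, it follows that
$$
\limsup_{\varepsilon\to0}\Big\|P(M_\varepsilon1_{V_\varepsilon})-\sum_jm_jH_j^\varepsilon\Big\|_\varepsilon\le C\|m-v\|_{L^2(\omega)}.
$$
Letting $v\to m$ proves the first claim. The second follows from (3.1) with $f=H_i\cdot H_j$ and $\phi=m_im_j$. ∎

### 3.2. Study of the magnetostatic energy: the edge correction

In this subsection $D$ is as in Theorem 2.4 and $\varepsilon\le\frac12$. After a vertical translation, $D\subset\mathbb R^2\times(0,L)$. We set $h=f_2-f_1$; its mean is $\theta$. Functions on $\omega$ are extended by zero, the norm $\|\cdot\|_{H^1}$ is taken on $\omega$, and $\delta_{z'}v=v(\cdot+z')-v$.

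**Lemma 3.4.** *Let $p\in L^q_{\rm loc}(\mathbb R^n)$, $q>n$, be $\mathbb Z^n$-periodic with mean $\bar p$. Let $\Phi\in BV(\mathbb R^n)$ be bounded and compactly supported. Then*
$$
\Big|\int(p(\cdot/\varepsilon)-\bar p)\,\Phi\Big|\le C_p\,\varepsilon\,|D\Phi|(\mathbb R^n). \tag{3.4}
$$
*Moreover, for $v\in H^1(\omega;\mathbb R^3)$ and $z'\ne0$,*
$$
|D(v\otimes v)|(\mathbb R^2)+\frac{\|\delta_{z'}v\|^2_{L^2(\mathbb R^2)}}{\min\{|z'|,1\}}\le C\|v\|_{L^2}\|v\|_{H^1}. \tag{3.5}
$$

*Proof.* Solving a periodic Poisson equation, we write $p-\bar p=\operatorname{div}b$ with $b$ periodic and in $W^{1,q}_{\rm loc}$. Then $b$ is bounded and continuous, and integration by parts gives (3.4).

By the trace inequality, extension by zero maps $W^{1,1}(\omega)$ boundedly into $BV(\mathbb R^2)$. Hence $v_iv_j$ and $v_i|v_i|$ have total variation at most $C\|v\|_{L^2}\|v\|_{H^1}$. For real numbers we have $|a-b|^2\le2\big|a|a|-b|b|\big|$. Therefore $\|\delta_{z'}v_i\|_{L^2}^2\le2|z'|\,|D(v_i|v_i|)|(\mathbb R^2)$. For $|z'|>1$ we use $\|\delta_{z'}v\|_{L^2}\le2\|v\|_{L^2}$. ∎

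We next split the energy exactly into a local term and a term involving differences of $v$. Related decompositions are standard for flat films [7, 13]. Recall that
$$
PF=\tfrac13F+{\rm p.v.}\,K*F,\qquad K(z)=\frac{|z|^2I-3z\otimes z}{4\pi|z|^5},
$$
and that this operator is bounded on $L^q$ for $1<q<\infty$ [18, Chapter II].

Define $N=\frac13\chi I+{\rm p.v.}\,K*\chi$. The integral converges absolutely at infinity, because $D$ lies in a slab. Thus $N$ is a periodic symmetric matrix field in $L^q_{\rm loc}(\mathbb R^3)$ for every $q<\infty$. The field $a=[\chi N]$ has the same properties on $\mathbb R^2$.

**Lemma 3.5.** *For bounded $v\in H^1(\omega;\mathbb R^3)$,*
$$
W_\varepsilon(v)=\int_\omega a(x'/\varepsilon)v\cdot v\,dx'+\mathcal R_\varepsilon(v), \tag{3.6}
$$
*where*
$$
\mathcal R_\varepsilon(v)=-\frac\varepsilon2\int_{\mathbb R^2}\!\int_{\mathbb R^2}k_\varepsilon(x',z')\,\delta_{z'}v(x')\cdot\delta_{z'}v(x')\,dx'dz',
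$$
$$
k_\varepsilon(x',z')=\int_0^L\!\!\int_0^L\chi\Big(\frac{x'}\varepsilon,t_1\Big)\chi\Big(\frac{x'+z'}\varepsilon,t_2\Big)K\big(z',\varepsilon(t_2-t_1)\big)\,dt_1dt_2 .
$$
*Furthermore,*
$$
|\mathcal R_\varepsilon(v)|\le C\ell_\varepsilon\|v\|_{L^2}\|v\|_{H^1},\qquad\Big|\int_\omega(a(x'/\varepsilon)-A)v\cdot v\Big|\le C\varepsilon\|v\|_{L^2}\|v\|_{H^1}. \tag{3.7}
$$

*Proof.* Since $\int_{\mathbb R}(|z'|^2+\varepsilon^2t^2)^{-3/2}dt=2\varepsilon^{-1}|z'|^{-2}$, we have
$$
|k_\varepsilon(x',z')|\le C\kappa_\varepsilon(z'),\qquad\kappa_\varepsilon(z'):=\min\{|z'|^{-3},\varepsilon^{-1}|z'|^{-2}\}.
$$
Also $\int\kappa_\varepsilon(z')\min\{|z'|,1\}\,dz'=2\pi(2+|\log\varepsilon|)$. By (3.5),
$$
\varepsilon\int\kappa_\varepsilon(z')\|\delta_{z'}v\|_{L^2}^2\,dz'\le C\ell_\varepsilon\|v\|_{L^2}\|v\|_{H^1}. \tag{3.8}
$$
This proves the first bound in (3.7).

For $v\in C_c^\infty(\mathbb R^2;\mathbb R^3)$, the homogeneity of $K$ gives
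$$
P(\chi^\varepsilon v)(x)=N^\varepsilon(x)v(x')+\int K(x-y)\chi^\varepsilon(y)\big(v(y')-v(x')\big)\,dy .
$$
We multiply by $\varepsilon^{-1}\chi^\varepsilon(x)v(x')$ and integrate. The resulting double integral converges absolutely. Symmetrizing it in $x$ and $y$, we obtain
$$
\|P(\chi^\varepsilon v)\|_\varepsilon^2=\int_{\mathbb R^2}a(x'/\varepsilon)v\cdot v\,dx'+\mathcal R_\varepsilon(v).
$$
For $v$ as in the statement, we apply this identity to mollifications of its extension by zero. Mollification does not increase $\|v\|_{L^\infty}$ or $\|\delta_{z'}v\|_{L^2}$. Hence (3.8) and dominated convergence give (3.6).

By (3.4) and (3.5), the second bound in (3.7) holds with the mean $\bar a$ in place of $A$. Taking $v$ constant on $\omega$ and comparing with Proposition 3.3, we find $\bar a=A$. ∎

The main step is the limit of the remainder.

**Proposition 3.6.** *If $v_\varepsilon\rightharpoonup v$ weakly in $H^1(\omega;\mathbb R^3)$, then $\mathcal R_\varepsilon(v_\varepsilon)/\ell_\varepsilon\to\mathcal B(v)$.*

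*Proof.* By (3.8) and the Cauchy–Schwarz inequality,
$$
|\mathcal R_\varepsilon(v)-\mathcal R_\varepsilon(w)|\le C\ell_\varepsilon\|v-w\|_{L^2}^{1/2}\big(\|v\|_{H^1}+\|w\|_{H^1}\big)^{3/2}.
$$
Since $v_\varepsilon\to v$ in $L^2$ and $\mathcal B$ is continuous on $H^1$, we may assume that $v_\varepsilon=v=\tilde v1_\omega$ with $\tilde v\in C_c^\infty(\mathbb R^2;\mathbb R^3)$. Constants may now depend on $v$.

*Step 1: decomposition into scales.* Choose $0\le\beta\in C_c^\infty(1,2)$ with $\int\beta(r)\,dr/r=1$, and set
$$
I_\varepsilon(r)=\iint\beta(|z'|/r)\,k_\varepsilon(x',z')\,\delta_{z'}v\cdot\delta_{z'}v\,dx'dz' .
$$
Then $\mathcal R_\varepsilon(v)=-\frac\varepsilon2\int_0^\infty I_\varepsilon(r)\,dr/r$, and $|I_\varepsilon(r)|\le C\min\{r/\varepsilon,1,1/r\}$ by (3.5). The substitution $r=\varepsilon^t$ on $(\varepsilon,1)$ gives
$$
\frac{\mathcal R_\varepsilon(v)}{\ell_\varepsilon}=-\frac12\int_0^1I_\varepsilon(\varepsilon^t)\,dt+O\Big(\frac1{|\log\varepsilon|}\Big). \tag{3.9}
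$$

*Step 2: averaging the roughness.* Let $\varepsilon<r<1$. For $r<|z'|<2r$, replacing $K(z',\varepsilon(t_2-t_1))$ by $K(z',0)$ changes it by at most $C\varepsilon r^{-4}$. By (3.5), $\int_{|z'|<2r}\|\delta_{z'}v\|_{L^2}^2dz'\le Cr^3$. Hence
$$
I_\varepsilon(r)=\iint h(x'/\varepsilon)h(y'/\varepsilon)\,\Phi_r(x',y')\,dx'dy'+O(\varepsilon/r),
$$
where
$$
\Phi_r(x',y')=\beta(|y'-x'|/r)\,K(y'-x',0)\big(v(y')-v(x')\big)\cdot\big(v(y')-v(x')\big).
$$
Derivatives falling on $\beta K$ contribute at most $Cr^{-4}r^3$ to the total variation of $\Phi_r$. Those falling on $v\in BV\cap L^\infty$ contribute at most $Cr^{-3}r^2$. Thus $|D\Phi_r|(\mathbb R^4)\le C/r$, and (3.4) with $n=4$ yields
$$
I_\varepsilon(r)=\theta^2\iint\Phi_r+O(\varepsilon/r). \tag{3.10}
$$

*Step 3: the limit $r\to0$.* A change of variables gives
$$
\iint\Phi_r=\int_{\mathbb R^2}\beta(|\zeta|)\,K(\zeta,0):\Big(\frac1r\int\delta_{r\zeta}v\otimes\delta_{r\zeta}v\,dx'\Big)d\zeta .
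$$
The measures $r^{-1}\delta_{r\zeta}1_\omega\,dx'$ converge weakly-$*$ to $-(\zeta\cdot\nu)\mathcal H^1|_{\partial\omega}$, and their total masses do not exceed that of the limit. Their absolute values therefore converge weakly-$*$ to $|\zeta\cdot\nu|\mathcal H^1|_{\partial\omega}$.

Since $\delta_{r\zeta}v=\tilde v\,\delta_{r\zeta}1_\omega+O(r)$, the inner expression tends to $\int_{\partial\omega}v\otimes v\,|\zeta\cdot\nu|\,d\mathcal H^1$. It is uniformly bounded by (3.5). In polar coordinates we obtain
$$
\lim_{r\to0}\iint\Phi_r=\frac1{4\pi}\int_{\partial\omega}\int_{\mathbb S^1}\big(|v|^2-3(v\cdot\zeta)^2\big)|\zeta\cdot\nu|\,d\mathcal H^1(\zeta)\,d\mathcal H^1 .
$$
The integrals of $|\cos|$, $|\cos|^3$ and $|\cos|\sin^2$ over a period $2\pi$ are $4$, $\frac83$ and $\frac43$. The integral over $\mathbb S^1$ thus equals $4v_3^2-4(v\cdot\nu)^2$.

By (3.10), $I_\varepsilon(\varepsilon^t)\to-2\mathcal B(v)$ for every $t\in(0,1)$. Dominated convergence in (3.9) concludes the proof. ∎

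### 3.3. Study of the exchange energy

We return to an arbitrary random film. For $i=1,2$, let $\sigma_i$ be the projection of $\chi e_i$ onto the orthogonal complement of $\{\nabla\varphi:\varphi\in\mathcal H\}$ in $\mathcal L^2$. Then $\sigma_i$ vanishes outside $D$. Moreover, there are $\varphi_{i,n}\in\mathcal H$ such that
$$
\chi e_i+\nabla\varphi_{i,n}\to\sigma_i\ \text{ in }\mathcal L^2,\qquad G_{ij}=\langle\sigma_i\cdot\sigma_j\rangle=\langle\sigma_i\cdot e_j\rangle . \tag{3.11}
$$
We first show that almost every realization of $\sigma_i$ is divergence free and has no flux through $\partial D$. Some care is needed, because functions that are smooth on $\mathbb R^3$ need not be dense in $H^1(D)$.

**Lemma 3.7.** *Almost surely, $\int_D\sigma_i\cdot\nabla v\,dy=0$ for every $v\in H^1(D)$ that vanishes for large $|y'|$.*

*Proof.* We begin by constructing a measurable dense sequence in $H^1(D(s))$. For each finite union $U$ of rational balls choose a countable $H^1$-dense subset of $C_c^\infty(U;\mathbb R^3)$. Enumerate all these fields as $(\psi_l)$. Let $Z(s)\subset L^2(\mathbb R^3;\mathbb R^4)$ be the closed span of the vectors
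$$
1_{\{\operatorname{supp}\psi_l\subset D(s)\}}\,(\operatorname{div}\psi_l,\psi_l).
$$
By the Gram–Schmidt procedure, the orthogonal projection $\Pi(s)$ onto $Z(s)$ is strongly measurable in $s$.

By the definition of weak derivatives, the orthogonal complement of $Z(s)$ in $L^2(D(s);\mathbb R^4)$ is $\{(v,\nabla v):v\in H^1(D(s))\}$. Take a dense sequence $(g_j)$ in $L^2(\mathbb R^3;\mathbb R^4)$ and set $(v_j,\nabla v_j)=\chi g_j-\Pi g_j$. Each $v_j$ is measurable, with $H^1$-norm bounded independently of $s$. For every $s$ the sequence $(v_j)$ is dense in $H^1(D(s))$.

Let $\Sigma'$ be an event, let $\zeta\in C_c^\infty(\mathbb R^2)$, and let $T_n$ be the truncation at levels $\pm n$. Set
$$
w(s,y)=1_{\Sigma'}(s)\,\zeta(y')\,T_n(v_j(s,y)),\qquad\varphi(s,y)=\sum_{k\in\mathbb Z^2}w(\tau_ks,y-k).
$$
On $Y$ the sum has a bounded number of nonzero terms, and $D(\tau_ks)+k=D(s)$. Hence $\varphi\in\mathcal H$. By stationarity,
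$$
0=\langle\sigma_i\cdot\nabla\varphi\rangle=\sum_k\mathbb E\int_{Y-k}\sigma_i\cdot\nabla w=\mathbb E\Big(1_{\Sigma'}\int_D\sigma_i\cdot\nabla(\zeta\,T_nv_j)\Big).
$$
As $\Sigma'$ is arbitrary, the last integral vanishes almost surely. This holds simultaneously for all $j$ and $n$, and for a sequence of cutoffs $\zeta$ equal to $1$ on arbitrarily large discs. We let $n\to\infty$ and use the density of $(v_j)$. ∎

The lower bound follows by testing with these fluxes, a classical device in homogenization [12].

**Proposition 3.8.** *Let $M_\varepsilon\in H^1(V_\varepsilon;\mathbb S^2)$ and $M_\varepsilon\to m$. If $m\in H^1(\omega;\mathbb R^3)$, then $X_0(m)\le\liminf X_\varepsilon(M_\varepsilon)$. If $G$ is positive definite and this liminf is finite, then $m\in H^1(\omega;\mathbb R^3)$ automatically.*

*Proof.* Let $w_\varepsilon$ and $w$ be corresponding components of $M_\varepsilon$ and $m$. For $\zeta\in C_c^\infty(\omega;\mathbb R^2)$ put $S_\varepsilon=\sum_i\zeta_i\sigma_i^\varepsilon$. We apply Lemma 3.7, after scaling, to $\zeta_iw_\varepsilon$. Together with (2.3), (3.1) and (3.11), it gives
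$$
\int S_\varepsilon\cdot\nabla w_\varepsilon\,d\mu_\varepsilon=-\sum_i\int w_\varepsilon\,\sigma_i^\varepsilon\cdot\nabla\zeta_i\,d\mu_\varepsilon\to-\int_\omega w\operatorname{div}(G\zeta).
$$
Similarly, $\int|S_\varepsilon|^2d\mu_\varepsilon\to\int_\omega G\zeta\cdot\zeta$. From $|\nabla w_\varepsilon|^2\ge2S_\varepsilon\cdot\nabla w_\varepsilon-|S_\varepsilon|^2$ we deduce
$$
\liminf_{\varepsilon\to0}\int|\nabla w_\varepsilon|^2d\mu_\varepsilon\ge-2\int_\omega w\operatorname{div}(G\zeta)-\int_\omega G\zeta\cdot\zeta .
$$
If $w\in H^1(\omega)$, we let $\zeta\to\nabla w$ in $L^2$ and sum over the components. If $G$ is invertible and the left side is finite, then $|\int_\omega w\operatorname{div}\zeta|\le C\|\zeta\|_{L^2}$ for all test fields $\zeta$, so $w\in H^1(\omega)$. ∎

For the upper bound we use tangential correctors followed by projection onto the sphere, as in [3, 16].

**Proposition 3.9.** *Let $S$ be the unit sphere of a nonzero subspace of $\mathbb R^3$, and let $m\in H^1(\omega;S)$. There are $M_\varepsilon\in H^1(V_\varepsilon;S)$ with $M_\varepsilon\to m$ and $X_\varepsilon(M_\varepsilon)\to X_0(m)$.*

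*Proof.* Suppose first that $m\in C^\infty(\overline\omega;S)$. For fixed $n$ set
$$
\widehat M_\varepsilon=m+\varepsilon\sum_{i=1}^2\varphi_{i,n}^\varepsilon\,\partial_im,\qquad M_\varepsilon=\widehat M_\varepsilon/|\widehat M_\varepsilon| .
$$
Since $m\cdot\partial_im=0$, we have $|\widehat M_\varepsilon|\ge1$. Hence $M_\varepsilon\in H^1(V_\varepsilon;S)$ and $|\nabla M_\varepsilon|\le|\nabla\widehat M_\varepsilon|$. The correctors are bounded, so $|M_\varepsilon-m|\le C_n\varepsilon$ and
$$
\nabla\widehat M_\varepsilon=\sum_i\partial_im\otimes(e_i+\nabla\varphi_{i,n})^\varepsilon+O(\varepsilon)\quad\text{in }V_\varepsilon .
$$
By (3.1),
$$
\limsup_{\varepsilon\to0}X_\varepsilon(M_\varepsilon)\le\sum_{i,j}\big\langle\chi(e_i+\nabla\varphi_{i,n})\cdot(e_j+\nabla\varphi_{j,n})\big\rangle\int_\omega\partial_im\cdot\partial_jm .
$$
The right side tends to $X_0(m)$ as $n\to\infty$, by (3.11).

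Since $\omega$ is two-dimensional, every $m\in H^1(\omega;S)$ is a strong $H^1$-limit of maps $m_k\in C^\infty(\overline\omega;S)$ [17]. Moreover, $\int|m_k-m|^2d\mu_\varepsilon\to\theta\|m_k-m\|_{L^2}^2$. A diagonal argument gives $M_\varepsilon\to m$ with $\limsup X_\varepsilon(M_\varepsilon)\le X_0(m)$. Proposition 3.8 gives the opposite inequality. ∎

### 3.4. Study of compactness

Let $U_1,U_2,\dots$ enumerate the connected finite unions of open rational balls in $\mathbb R^3$. Each of them satisfies the Poincaré inequality. Every compact subset of a connected open set lies in some $U_j$ whose closure is contained in that set.

Fix an open disc $B\supset\overline\omega$. We consider scalar functions such that
$$
w_\varepsilon\in H^1(\varepsilon D),\qquad|w_\varepsilon|\le1,\qquad w_\varepsilon=0\text{ for }x'\notin\omega,\qquad\sup_\varepsilon\int|\nabla w_\varepsilon|^2d\mu_\varepsilon<\infty . \tag{3.12}
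$$
We write $\tilde w_\varepsilon(y)=w_\varepsilon(\varepsilon y)$, so that $\int_D|\nabla\tilde w_\varepsilon|^2dy$ is bounded. The next lemma uses connectedness to exclude oscillations on the scale $\varepsilon$.

**Lemma 3.10.** *Let $D$ be almost surely connected, and fix finitely many $f\in\mathcal L^1$ vanishing outside $D$. Almost surely, whenever (3.12) holds, there are numbers $c_{\varepsilon,k}\in[-1,1]$, equal to zero for $\varepsilon k\notin B$, such that for each of these $f$ and every $R\in\mathbb N$,*
$$
\varepsilon^2\sum_{k\in\mathbb Z^2}\int_{(k+(-R,R)^2)\times\mathbb R}|f|\,|\tilde w_\varepsilon-c_{\varepsilon,k}|\,dy\to0 . \tag{3.13}
$$

*Proof.* Let $\mathcal C_R=(-R,R)^3$ and
$$
o_{\varepsilon,k}(R)=\min_{|c|\le1}\int_{D\cap(k+\mathcal C_R)}|\tilde w_\varepsilon-c|\,dy\le|\mathcal C_R| .
$$
Fix $R$ and a rational $\eta>0$. Let $\Sigma_n$ be the event that, for some $j\le n$,
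$$
\overline U_j\subset D\qquad\text{and}\qquad|(D\cap\mathcal C_R)\setminus U_j|<\eta .
$$
Connectedness gives $\mathbb P(\Sigma_n)\to1$. Choose $L_n$ with $U_1,\dots,U_n\subset\mathcal C_{L_n}$. If $\tau_ks\in\Sigma_n$, the Poincaré inequality on the corresponding set $k+U_j$ yields
$$
o_{\varepsilon,k}(R)\le2\eta+C_n\|\nabla\tilde w_\varepsilon\|_{L^2(D\cap(k+\mathcal C_{L_n}))}.
$$
For fixed $n$ these cubes have bounded overlap. By the Cauchy–Schwarz inequality, the sum of the gradient terms over $\varepsilon k\in B$ is $O(\varepsilon^{-1})$. Lemma 3.1 therefore gives
$$
\limsup_{\varepsilon\to0}\ \varepsilon^2\sum_{\varepsilon k\in B}o_{\varepsilon,k}(R)\le|B|\big(2\eta+|\mathcal C_R|\,\mathbb P(\Sigma\setminus\Sigma_n)\big).
$$
Letting $n\to\infty$ and $\eta\to0$, we see that the left side is zero for every $R$.

It remains zero with $R=R_\varepsilon$, if $R_\varepsilon\to\infty$ slowly enough. For $\varepsilon k\in B$, let $c_{\varepsilon,k}$ attain the minimum in $o_{\varepsilon,k}(R_\varepsilon)$. For fixed $R$ and small $\varepsilon$, the terms of (3.13) with $\varepsilon k\notin B$ vanish. Thus (3.13) holds for each truncation $f_n=f1_{\{|f|\le n,\,|y_3|<n\}}$. By (3.1), the contribution of $f-f_n$ has upper limit at most $CR^2\langle|f-f_n|\rangle$. This tends to zero as $n\to\infty$. ∎

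Nondegeneracy of $G$ now excludes oscillations on all intermediate scales.

**Proposition 3.11.** *Assume (C) and (3.12). Then, along a subsequence, $\int|w_\varepsilon-w|^2d\mu_\varepsilon\to0$ for some $w:\omega\to[-1,1]$.*

*Proof.* Set $J_i=\sum_j(G^{-1})_{ij}\sigma_j$. By (3.11), its horizontal part satisfies $\langle J_i'\rangle=e_i$. Apply Lemma 3.10 to $\chi$, $J_1$ and $J_2$, and let $c_\varepsilon=c_{\varepsilon,k}$ on $\varepsilon(k+Q)$. From (3.13) with $f=\chi$,
$$
\int|w_\varepsilon-c_\varepsilon|\,d\mu_\varepsilon\to0 . \tag{3.14}
$$

*Step 1: an equation for $\nabla c_\varepsilon$.* Define
$$
q_{\varepsilon,i}(x')=\frac1\varepsilon\int_{\mathbb R}(J_i')^\varepsilon\,w_\varepsilon\,dx_3,\qquad g_{\varepsilon,i}(x')=\frac1\varepsilon\int_{\mathbb R}J_i^\varepsilon\cdot\nabla w_\varepsilon\,dx_3 .
$$
Lemma 3.7, applied to $\phi(x')w_\varepsilon$ with $\phi\in C_c^\infty(\mathbb R^2)$, shows that $\operatorname{div}q_{\varepsilon,i}=g_{\varepsilon,i}$ in distributions. By (3.1), (3.12) and the Cauchy–Schwarz inequality, $g_{\varepsilon,i}$ is bounded in $L^1(\mathbb R^2)$.

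For $R\in\mathbb N$ let $r^R_{\varepsilon,i}=\rho_{\varepsilon R}*q_{\varepsilon,i}-c_\varepsilon e_i$. If $y'\in k+Q$, then
$$
|r^R_{\varepsilon,i}(\varepsilon y')|\le\int_{(k+(-R-1,R+1)^2)\times\mathbb R}|J_i|\,|\tilde w_\varepsilon-c_{\varepsilon,k}|+|c_{\varepsilon,k}|\,\big|\rho_R*[J_i'](y')-e_i\big| .
$$
We integrate, and use (3.13) and Lemma 3.1 to obtain
$$
\limsup_{\varepsilon\to0}\|r^R_{\varepsilon,i}\|_{L^1(\mathbb R^2)}\le|B|\ \mathbb E\int_Q\big|\rho_R*[J_i']-e_i\big| .
$$
By (3.2), the right side tends to zero as $R\to\infty$. We can therefore choose $R=R(\varepsilon)\le1/\varepsilon$ so that $r_{\varepsilon,i}:=r_{\varepsilon,i}^{R(\varepsilon)}\to0$ in $L^1$. With $\tilde g_{\varepsilon,i}=\rho_{\varepsilon R(\varepsilon)}*g_{\varepsilon,i}$, we have
$$
\partial_ic_\varepsilon=\tilde g_{\varepsilon,i}-\operatorname{div}r_{\varepsilon,i},\qquad\sup_\varepsilon\|\tilde g_{\varepsilon,i}\|_{L^1}<\infty,\qquad\|r_{\varepsilon,i}\|_{L^1}\to0 . \tag{3.15}
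$$

*Step 2: convergence.* For each $\varepsilon$ the functions $c_\varepsilon$, $\tilde g_{\varepsilon,i}$ and $r_{\varepsilon,i}$ are bounded, and their supports lie in a fixed disc. Let $\Gamma=\frac1{2\pi}\log|x'|$. Then (3.15) gives
$$
c_\varepsilon=\sum_i\partial_i\Gamma*\tilde g_{\varepsilon,i}-\sum_{i,j}\partial_i\partial_j\Gamma*(r_{\varepsilon,i})_j .
$$
Since $\nabla\Gamma\in L^1_{\rm loc}$, the first sum is precompact in $L^1(B)$ by the Riesz–Kolmogorov criterion. The second sum tends to zero in measure. This follows from the Calderón–Zygmund weak-type estimate [18, Chapter II]
$$
|\{|\partial_i\partial_j\Gamma*r|>t\}|\le C\|r\|_{L^1}/t .
$$

A subsequence of $c_\varepsilon$ thus converges in measure on $B$ to some $w$ with $|w|\le1$. The functions $[\chi](\cdot/\varepsilon)$ converge weakly in $L^1(\omega)$, so they are equi-integrable. Hence
$$
\int|c_\varepsilon-w|\,d\mu_\varepsilon=\int_\omega|c_\varepsilon-w|\,[\chi](x'/\varepsilon)\,dx'\to0 .
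$$
Together with (3.14) and the uniform bounds, this proves the claim. ∎

We next show that neither part of (C) can be dropped.

**Proposition 3.12.** *If (C) fails, then almost surely there are $M_\varepsilon\in H^1(V_\varepsilon;\mathbb S^2)$ with $X_\varepsilon(M_\varepsilon)\to0$ and no convergent subsequence.*

*Proof.* Suppose first that $G\xi=0$ for some $\xi\neq0$. The maps
$$
m_n(x')=\big(\cos(n\xi\cdot x'),\sin(n\xi\cdot x'),0\big)
$$
satisfy $X_0(m_n)=0$ and $m_n\rightharpoonup0$ in $L^2(\omega)$. Proposition 3.9 and a diagonal argument give $M_\varepsilon$ with $X_\varepsilon(M_\varepsilon)\to0$ and $\int M_\varepsilon\phi\,d\mu_\varepsilon\to0$ for all $\phi$ in a countable dense subset of $C(\overline\omega)$. Any limit in the sense of (2.3) would be zero. This is impossible, since it must have unit length.

Suppose now that $D$ is disconnected with positive probability. Then there are rational balls $B_1,B_2$, of equal radius less than $\frac12$, such that the event
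$$
\Sigma'=\{\overline B_1\text{ and }\overline B_2\text{ lie in different components of }D\}
$$
has probability $p>0$. This event is measurable, as one sees using the sets $U_j$. Fix a disc $B'\Subset\omega$. By Lemma 3.1, there are $(p|B'|+o(1))\varepsilon^{-2}$ indices $k$ with $\varepsilon k\in B'$ and $\tau_ks\in\Sigma'$.

For each $\varepsilon$ we can assign signs to the components of $D$ so that $k+B_1$ and $k+B_2$ receive opposite signs for at least half of these indices. Indeed, independent fair signs achieve one half on average. Let $M_\varepsilon(x)=\pm e_3$, according to the sign of the component containing $x/\varepsilon$. Then $X_\varepsilon(M_\varepsilon)=0$.

Let $v\in C(\overline\omega;\mathbb R^3)$. Each pair of scaled balls with opposite signs contributes at least $(2-o(1))\varepsilon^2|B_1|$ to $\int|M_\varepsilon-v|\,d\mu_\varepsilon$. Every point belongs to at most two pairs. Hence
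$$
\liminf_{\varepsilon\to0}\int|M_\varepsilon-v|\,d\mu_\varepsilon\ge\tfrac12p|B'||B_1| .
$$
If a subsequence converged to $m$, this would bound $\theta\|m-v\|_{L^1(\omega)}$ from below, uniformly over continuous $v$. That contradicts the density of continuous functions in $L^1(\omega)$. ∎

*Proof of Proposition 2.2.* a) Suppose that $G\xi\cdot\xi=0$. Choose a ball $B_0\Subset D$ and a set $U_j\Subset D$ containing $B_0$, $B_0+e_1$ and $B_0+e_2$. There are periodic $\varphi_n$ such that $w_n=\xi\cdot y+\varphi_n$ satisfies $\nabla w_n\to0$ in $L^2(U_j)$. The averages of $w_n$ over $B_0+e_i$ and $B_0$ differ by $\xi_i$. The Poincaré inequality forces $\xi=0$.

b) The set $D$ is connected. Let $h=f_2-f_1$, and for $\varphi\in\mathcal H$ put $\bar\varphi(y')=\int_0^1\varphi(y',f_1+th)\,dt$. This function is bounded, stationary and in $H^1_{\rm loc}(\mathbb R^2)$. By the chain rule and the Cauchy–Schwarz inequality,
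$$
|\xi+\nabla\bar\varphi|^2\le\frac{1+|\nabla f_1|^2+|\nabla f_2|^2}{h}\int_{f_1}^{f_2}|\xi+\nabla\varphi|^2dy_3 . \tag{3.16}
$$
Hence $\big(\mathbb E\int_Q|\xi+\nabla\bar\varphi|\big)^2\le\Lambda\langle\chi|\xi+\nabla\varphi|^2\rangle$. Since $\mathbb E\bar\varphi$ is periodic, $\mathbb E\int_Q\nabla\bar\varphi=0$. The left side is therefore at least $|\xi|^2$.

c) A corrector for $D$ restricts to a corrector for any smaller film. Thus $G$ is monotone with respect to inclusion. ∎

### 3.5. Γ-convergence

*Proof of Theorem 2.1.* For i), choose $\zeta_l\in C_c^\infty(\omega;[0,1])$ equal to $1$ on open sets $\omega_l$ that increase to $\omega$. The components of $\zeta_lM_\varepsilon$ satisfy (3.12). By Proposition 3.11 and a diagonal argument, there is a subsequence along which they converge for every $l$. By uniqueness of limits, there is a single map $m$, with $|m|\le1$, such that $\int_{\omega_l\times\mathbb R}|M_\varepsilon-m|^2d\mu_\varepsilon\to0$ for every $l$.

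Since $\mu_\varepsilon((\omega\setminus\omega_l)\times\mathbb R)\to\theta|\omega\setminus\omega_l|$, we obtain $M_\varepsilon\to m$. Then $|m|=1$, and $m\in H^1$ by Proposition 3.8.

Part ii) follows from Propositions 3.3 and 3.8, and part iii) from Propositions 3.3 and 3.9. Part iv) follows from Proposition 3.12 and (3.3). ∎

*Proof of Theorem 2.4.* i) The computation in (3.16) and the Poincaré inequality on vertical segments give
$$
\int_\omega|\nabla\overline M|^2\le CX_\varepsilon(M),\qquad\int|M-\overline M|^2d\mu_\varepsilon\le C\varepsilon^2X_\varepsilon(M). \tag{3.17}
$$
Since $\|P\|\le1$ and $|\overline M|\le1$, it follows that $|W_\varepsilon(M)-W_\varepsilon(\overline M)|\le C\varepsilon X_\varepsilon(M)^{1/2}$. By Lemma 3.5,
$$
\Big|W_\varepsilon(M)-\int_\omega A\overline M\cdot\overline M-\mathcal R_\varepsilon(\overline M)\Big|\le C\varepsilon\big(1+X_\varepsilon(M)^{1/2}\big).
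$$
Estimate (2.9) now follows from (3.7). If $M_\varepsilon\to m$ with bounded exchange energy, then (3.17) shows that $\overline M_\varepsilon\rightharpoonup m$ in $H^1(\omega)$. Proposition 3.6 then gives (2.10).

ii) Set $\alpha_\varepsilon=d_\varepsilon^2/\ell_\varepsilon$. Then
$$
F_\varepsilon(M)=\alpha_\varepsilon X_\varepsilon(M)+\frac1{\ell_\varepsilon}\int_\omega(A-\lambda I)\overline M\cdot\overline M+\mathcal B_\varepsilon(M), \tag{3.18}
$$
where
$$
\ell_\varepsilon\mathcal B_\varepsilon(M)=W_\varepsilon(M)-\int_\omega A\overline M\cdot\overline M-\lambda\int_\omega(1-|\overline M|^2).
$$
The function $1-|\overline M|^2$ is the vertical average of $|M-\overline M|^2$. By (3.17), its integral is at most $C\min\{1,\varepsilon^2X_\varepsilon(M)\}\le C\varepsilon X_\varepsilon(M)^{1/2}$. Part i) therefore gives
$$
|\mathcal B_\varepsilon(M)|\le C\big(1+X_\varepsilon(M)^{1/2}\big).
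$$
It also gives $\mathcal B_\varepsilon(M_\varepsilon)\to\mathcal B(m)$ whenever $M_\varepsilon\to m$ with bounded exchange energy.

Suppose that $F_\varepsilon(M_\varepsilon)\le C$. The first two terms in (3.18) are nonnegative, and $\alpha_\varepsilon$ is bounded away from zero. Thus $X_\varepsilon(M_\varepsilon)$ is bounded, and then so are both of these terms. Along a subsequence, $M_\varepsilon\to m\in H^1(\omega;\mathbb S^2)$. The bound on the second term gives $(A-\lambda I)m=0$, so $m$ takes values in $\mathcal M$. If $\alpha=\infty$, the bound on the first term and Proposition 3.8 give $X_0(m)=0$. This proves compactness. The liminf inequality follows from (3.18) and Proposition 3.8.

For the limsup inequality we may assume that $F_0(m)<\infty$. If $\alpha<\infty$, take $M_\varepsilon$ from Proposition 3.9 with $S=\mathcal M$. If $\alpha=\infty$, then $\nabla m=0$ because $G$ is positive definite, and we take $M_\varepsilon=m$. In both cases $\overline M_\varepsilon$ lies in the eigenspace of $\lambda$. The second term in (3.18) vanishes, and $F_\varepsilon(M_\varepsilon)\to F_0(m)$. ∎

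*Proof of Corollary 2.5.* Minimizers exist by the direct method. Indeed, a minimizing sequence has a subsequence that converges weakly in $H^1(V_\varepsilon)$ and almost everywhere. It then converges in $L^2(V_\varepsilon)$, because it is uniformly bounded and $|V_\varepsilon|<\infty$.

Since $G$ is positive definite and $\omega$ is connected, the minimizers of $E_0$ are exactly the constants in $\mathcal M$. The first assertion follows from Theorem 2.1.

For the second, apply Theorem 2.4 ii) with $\alpha=\infty$. The functionals $F_\varepsilon$ and $E_\varepsilon$ have the same minimizers. The limit $F_0$ is finite only on the constants in $\mathcal M$, where it equals $\mathcal B$. ∎
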